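\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\renewcommand{\rho}{\varrho}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\I}{\mathbb I}
\newcommand{\St}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathsf G}
\newcommand{\ep}{\varepsilon}
\newcommand{\intO}{\int_\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Global weak solutions to the Euler--Poisson equations\\ and the limits of weak--strong uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

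\begin{abstract}
We construct global weak solutions of the three-dimensional periodic pressureless Euler--Poisson system for every initial datum of finite energy. For gravitational attraction they satisfy the energy identity exactly, both globally and locally. For electrostatic repulsion the identity holds up to an arbitrarily small error, and in the presence of friction the energy is non-increasing. We also find the threshold for weak--strong uniqueness in a self-gravitating gas with pressure $\rho^\gamma$. The principle holds for $\gamma>6/5$, and at $\gamma=6/5$ under a continuity assumption. For $\gamma<6/5$, and in the pressureless case, it fails for every smooth solution without vacuum.
\end{abstract}

\section{Introduction}

Let $\Omega=\R^3/\mathbb Z^3$. We study the system
\begin{equation}\label{EP}
\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)&=-\kappa\rho\nabla\Phi_\rho-\nu\rho u,\\
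-\Delta\Phi_\rho&=\rho-\textstyle\intO\rho,
\end{aligned}
\end{equation}
in $(0,\infty)\times\Omega$, with total mass one. The force is repulsive for $\kappa=1$ and attractive for $\kappa=-1$, and $\nu\ge0$ is a friction coefficient. The pressure is $p(\rho)=a\rho^\gamma$ with $a\ge0$ and $\gamma\ge1$. Our main interest is the pressureless case $a=0$. For rough densities the force is defined by
\begin{equation}\label{Maxwell}
\rho\nabla\Phi_\rho=\nabla\Phi_\rho+\dv\big(\tfrac12|\nabla\Phi_\rho|^2\I-\nabla\Phi_\rho\otimes\nabla\Phi_\rho\big).
\end{equation}

Put $H(\rho)=a\rho^\gamma/(\gamma-1)$, or $H(\rho)=a\rho\log\rho$ if $\gamma=1$. Smooth solutions obey the local energy balance
\begin{equation}\label{local}
\partial_t\big(\tfrac12\rho|u|^2+H\big)+\dv\big[\big(\tfrac12\rho|u|^2+H+p\big)u\big]
=-\kappa\rho u\cdot\nabla\Phi_\rho-\nu\rho|u|^2 .
\end{equation}
Consequently
\begin{equation}\label{global}
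\E(t)+2\nu\int_0^t\K(s)\,ds=\E_0,
\end{equation}
where $\E_0$ is the initial value of
\[
\E=\K+\W(\rho),\qquad \K=\frac12\intO\rho|u|^2,\qquad \W(\rho)=\intO H(\rho)+\frac\kappa2|\nabla\Phi_\rho|^2 .
\]

Smooth solutions can break down in finite time. For the repulsive pressureless system in a bounded domain, Carrillo, D\k{e}biec, Gwiazda and \'Swierczewska-Gwiazda \cite{CDGS} obtained global \emph{measure-valued} solutions and a weak--strong uniqueness principle for them. We address two questions left by their work. Can the Young measures and concentration defects be dispensed with? What remains of existence and of weak--strong uniqueness when the force is attractive?

\subsection{Preliminaries and notation}

Potentials have mean zero, so that $\Phi_\rho=\G*\rho$ with $\G$ the Green function of $\Omega$. Near the origin $\G(z)-1/(4\pi|z|)$ is smooth. On $\Omega$, the symbol $|z|$ denotes the distance to the origin. Symmetric matrices are ordered as quadratic forms.

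A \emph{finite-energy datum} consists of a probability measure $\rho_0$ with $\nabla\Phi_{\rho_0}\in L^2(\Omega)$ and a velocity $u_0\in L^2(\rho_0)$. If $a>0$, we also require $\rho_0,H(\rho_0)\in L^1(\Omega)$. We write $m_0=\rho_0u_0$ and denote the initial kinetic energy by $\K_0$.

We use the following compensated integrability theorem of Serre \cite{Serre}.

\begin{proposition}\label{prop:Serre}
Let $A$ be an integrable, compactly supported field of non-negative symmetric $4\times4$ matrices on $\R^4$, whose row-wise divergence is a finite measure. Then
\[
\int_{\R^4}(\det A)^{1/3}\le C\|\operatorname{Div}A\|_{\mathcal M}^{4/3}.
\]
\end{proposition}

\subsection{Main results and structure of the paper}

Precise definitions are given in Section~\ref{sec:def}. In short, a \emph{conservative solution} is a global weak solution with three additional properties. For $t>0$ its density is smooth and positive and its velocity is locally bounded. It satisfies \eqref{local} in the sense of distributions. It attains the initial datum strongly in the energy space, so that \eqref{global} holds as well. A \emph{solution with source $\sigma$} is defined in the same way, with a function $\sigma(t)$ added to the right-hand side of \eqref{local}.

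\begin{theorem}\label{thm:existence}
Let $a=0$ and $\nu\ge0$, and let $(\rho_0,u_0)$ be any finite-energy datum.
\begin{enumerate}
\item[(i)] If $\kappa=-1$, there are infinitely many conservative solutions.
\item[(ii)] If $\kappa=1$ and $\ep>0$, there are infinitely many solutions with a smooth source $\sigma$ such that $0\le\sigma(t)\le\ep t^3$ and $\sigma(t)=0$ for $t\ge\ep$.
\item[(iii)] If $\kappa=1$ and $0\le\nu'<\nu$, there is a global weak solution such that
\[
\E(t)+2\nu'\int_s^t\K\le\E(s)
\]
for $s=0$ and a.e.\ $s>0$, and a.e.\ $t>s$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:threshold}
Let $\kappa=-1$ and $\nu\ge0$, and let $(r,U)$ be a smooth solution of \eqref{EP} on $[0,T]$ with $r>0$.
\begin{enumerate}
\item[(i)] If $a=0$ or $1\le\gamma<6/5$, there are infinitely many conservative solutions with the same initial datum and with $\rho\in C([0,\infty);L^{6/5}(\Omega))$. Each of them differs from $(r,U)$ on every interval $(0,t)$.
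\item[(ii)] If $a>0$ and $\gamma>6/5$, every weak solution with the same initial datum which satisfies the energy inequality coincides with $(r,U)$ on $[0,T)$. The same holds for $\gamma=6/5$ if $\rho\in C([0,T);L^{6/5}(\Omega))$.
\end{enumerate}
\end{theorem}

Thus, among solutions with $\rho\in C_tL^{6/5}$, the weak--strong uniqueness principle, which goes back to Dafermos \cite{Daf}, holds for a self-gravitating gas if and only if $a>0$ and $\gamma\ge6/5$. For dust and for the isothermal gas even the rest state $(r,U)=(1,0)$ has infinitely many evolutions satisfying the entropy balance \eqref{local}.

In the repulsive case we fall short of the exact energy inequality: we do not know whether one can take $\nu'=\nu$ in Theorem~\ref{thm:existence}(iii). Note that the repulsive system does have the weak--strong uniqueness property, so part (ii) is false with $\sigma=0$. We also make no claim that our solutions are selected by a physical approximation.

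Let us compare these results with earlier work. Global weak solutions of the pressureless system are known in one dimension \cite{ERS,NT} and under symmetry \cite{TW}, where the multidimensional problem is raised. For smooth data without vacuum, convex integration gives global weak solutions \cite{CFGS,DFM}, but their energy jumps at $t=0$ unless the initial velocity is specially constructed. The uniqueness theory of \cite{CDGS} was recently completed in \cite{GRSW}, again for repulsive forces. For attractive forces and $\gamma<6/5$ the energy gives no a priori bound. The large-data theory of \cite{CHWY} assumes spherical symmetry and $\gamma>6/5$, and the relative energy method of \cite{LT} works under assumptions which make the relative energy coercive. For the incompressible Euler equations, weak solutions for all finite-energy data are due to Wiedemann \cite{Wie}, and admissible ones were obtained very recently \cite{Inc}; see also \cite{CZZ}. There the relaxed equations are linear and the pressure absorbs any isotropic stress. Neither is true for \eqref{EP}.

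Our proofs use the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS09,DS10}, with prescribed density as in \cite{Chi,DFM} and with the energy flux as an extra unknown as in \cite{GK,Mar}. The new part is the construction of subsolutions. For repulsion, we heat a kinetic approximation at a sequence of times accumulating at zero. Proposition~\ref{prop:Serre} makes the total cost of heating arbitrarily small, however singular the datum is. For attraction, we let a small core in hydrostatic equilibrium grow from zero mass. By the virial theorem, only half of its binding energy is needed to support it. The other half pays for the accretion and for all remaining errors. A core of vanishing mass and vanishing energy can be bound against the pressure precisely when $\gamma<6/5$.

Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:CI} reduces existence to an inequality for subsolutions. The repulsive and attractive cases are treated in Sections~\ref{sec:rep} and~\ref{sec:att}. Section~\ref{sec:rel} proves uniqueness above the threshold. Four elementary lemmas are collected in the Appendix.

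\section{Weak solutions and subsolutions}\label{sec:def}

Fix a finite-energy datum. We call $(\rho,u)$ a \emph{weak solution} on $[0,T)$ if:
\begin{itemize}
\item $\rho\ge0$ and $\rho u$ are weakly-$*$ continuous curves of measures, equal to $\rho_0$ and $m_0$ at $t=0$;
\item $\K$, $\intO H(\rho)$ and $\|\nabla\Phi_\rho\|_{L^2}$ are bounded on compact subsets of $[0,T)$;
\item \eqref{EP} holds in the sense of distributions, with the force given by \eqref{Maxwell}.
\end{itemize}
The \emph{energy inequality} means that \eqref{global} holds with $\le$ for a.e.\ $t$.

Let $\sigma\in C^\infty([0,\infty))$. A weak solution on $[0,\infty)$ is a \emph{solution with source $\sigma$} if:
\begin{itemize}
\item $\rho$ is smooth and positive, and $u$ is locally bounded, in $(0,\infty)\times\Omega$;
\item \eqref{local} holds in $\mathcal D'((0,\infty)\times\Omega)$ with $\sigma(t)$ added to its right-hand side;
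\item as $t\to0$, we have $\K(t)\to\K_0$ and
\begin{equation}\label{strong}
\nabla\Phi_{\rho(t)}\to\nabla\Phi_{\rho_0}\ \text{ in }L^2(\Omega),\qquad \intO H(\rho(t))\to\intO H(\rho_0).
\end{equation}
\end{itemize}
It is \emph{conservative} if $\sigma=0$.

A \emph{subsolution} is a triple $(\rho,m,\M)$, smooth in $(0,\infty)\times\Omega$, such that $\rho>0$, $\M\ge m\otimes m/\rho$ and
\begin{equation}\label{relaxed}
\partial_t\rho+\dv m=0,\qquad (\partial_t+\nu)m+\dv\M+\nabla p(\rho)=-\kappa\rho\nabla\Phi_\rho .
\end{equation}
We also require that $(\rho,m)(t)\to(\rho_0,m_0)$ in distributions as $t\to0$, and that \eqref{strong} holds. The kinetic energy which \eqref{global} prescribes for a given density is
\begin{equation}\label{budget}
\B[\rho](t)=e^{-2\nu t}\E_0-\W(\rho(t))+2\nu\int_0^te^{-2\nu(t-s)}\W(\rho(s))\,ds .
\end{equation}

\begin{remark}\label{rem}\hfill
\begin{enumerate}
\item Integrating the local balance gives $\E(t)+2\nu\int_0^t\K=\E_0+\int_0^t\sigma$ for a.e.\ $t$. We do not require the flux and the work term in \eqref{local} to be integrable up to $t=0$.
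\item Passing to the frame which moves with velocity $e^{-\nu t}\intO m_0$ preserves all these notions. In the constructions we therefore assume $\intO m_0=0$.
\item The inequality $\M\ge m\otimes m/\rho$ says that $\left(\begin{smallmatrix}\rho&m^T\\ m&\M\end{smallmatrix}\right)\ge0$. It is preserved by sums, averages and weak limits.
\item Suppose that a smooth triple satisfies the continuity equation and $\intO m=0$. Then its \emph{residual}
\[
F=-\kappa\rho\nabla\Phi_\rho-\nabla p(\rho)-(\partial_t+\nu)m-\dv\M
\]
has zero mean. By Lemma~\ref{lem:struts} it can be cancelled by adding a smooth non-negative stress to $\M$. This increases $\intO\tr\M$ by at most $C\|F(t)\|_{L^1}$ plus an arbitrarily small positive function of time.
\end{enumerate}
\end{remark}

\section{From subsolutions to solutions}\label{sec:CI}

\begin{proposition}\label{prop:CI}
Let $(\rho,m,\M)$ be a subsolution and $\sigma\in C^\infty([0,\infty))$. Suppose that
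\begin{equation}\label{strict}
\frac12\intO\tr\M(t)<k(t):=\B[\rho](t)+\int_0^te^{-2\nu(t-s)}\sigma(s)\,ds\qquad\text{for all }t>0 .
\end{equation}
Then there are infinitely many solutions with source $\sigma$ and density $\rho$.
\end{proposition}

\begin{proof}
Adding a positive function of time times $\I$ to $\M$, we may assume that $\M>m\otimes m/\rho$ and $\frac12\intO\tr\M=k$. Put $B=H'(\rho)+\kappa\Phi_\rho$. We have $\intO m\cdot\nabla B=\frac d{dt}\W(\rho)=\sigma-\dot k-2\nu k$. Hence there is a smooth vector field $q$ with
\begin{equation}\label{relaxedenergy}
(\partial_t+2\nu)\tfrac12\tr\M+\dv q+m\cdot\nabla B=\sigma .
\end{equation}
Write $z=(m,\M,q)$. Equations \eqref{relaxed} and \eqref{relaxedenergy} remain valid if we add to $z$ a solution $\zeta=(w,\Sigma,Q)$ of
\begin{equation}\label{linear}
\dv w=0,\quad(\partial_t+\nu)w+\dv\Sigma=0,\quad(\partial_t+2\nu)\tfrac12\tr\Sigma+\dv Q+w\cdot\nabla B=0 .
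\end{equation}

Let $\iota(v)=(v,v\otimes v,\frac12|v|^2v)$, let $\Gamma_b=\{\iota(v):|v|\le b\}$, and let $\mathcal C_b$ be the convex hull of $\Gamma_b$. Fix a slab $S=[2^i,2^{i+1}]\times\Omega$ with $i\in\mathbb Z$. By Lemma~\ref{lem:waves}(a) and compactness, there is $b$ such that $z/\rho\in\operatorname{int}\mathcal C_b$ on $S$. Let $X_0$ be the set of smooth solutions of \eqref{linear} which are compactly supported in the interior of $S$ and satisfy
\[
(z+\zeta)/\rho\in\operatorname{int}\mathcal C_b\ \text{ on }S,\qquad\sup_t\|w(t)\|_{H^{-1}}<2^i .
\]
Its weak closure $X$ in $L^2(S)$ is compact and metrizable. Set
\[
D(\zeta)=\int_S\operatorname{dist}^2\big((z+\zeta)/\rho,\Gamma_b\big).
\]

We claim that every $\zeta\in X_0$ is the weak limit of a sequence $\zeta_n\in X_0$ with $\|\zeta_n-\zeta\|_{L^2}^2\ge cD(\zeta)$, where $c>0$ is independent of $\zeta$. Divide $S$ into small boxes. At the centre of each box, apply Lemma~\ref{lem:waves}(b) to $(z+\zeta)/\rho$ and multiply the resulting direction by the value of $\rho$. Add to $\zeta$ the corresponding wave of Lemma~\ref{lem:waves}(c), with a cut-off $0\le\chi\le1$ which is supported in the box and equals one on half of it. The values of $(z+\zeta)/\rho$ stay a positive distance from $\partial\mathcal C_b$. By uniform continuity, the claim follows if the boxes are small and the frequency is large.

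The identity map from $X$ to $L^2(S)$ with its strong topology is a pointwise limit of continuous maps, namely mollifications. By Baire's theorem its continuity points are dense in $X$. At such a point the claim and a diagonal argument give $D=0$. Since $0\in X$ and $D(0)>0$, there are infinitely many such points.

Choose one in each slab. Extended by zero, each solves \eqref{linear}, and so does their sum $\zeta$. Then $z+\zeta=\rho\,\iota(u)$ a.e.\ for a locally bounded $u$. Hence $(\rho,u)$ solves \eqref{EP}. As $\rho$ is smooth, $\partial_tH+\dv((H+p)u)=\rho u\cdot\nabla H'(\rho)$. Adding this to \eqref{relaxedenergy} gives the local balance with source $\sigma$.

The last equation of \eqref{linear} forces $\intO\tr\Sigma=0$ in each slab, so $\K=k$ a.e. Moreover, $\|(\rho u-m)(t)\|_{H^{-1}}\le t$ a.e. The weakly continuous representative of $\rho u$ therefore tends to $m_0$. Finally, $k(t)\to\K_0$ by \eqref{strong}, and lower semicontinuity of the kinetic energy gives $\K(t)\to\K_0$.
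\end{proof}

\section{Existence in the repulsive case}\label{sec:rep}

Here $\kappa=1$ and $a=0$. We prove parts (ii) and (iii) of Theorem~\ref{thm:existence}. Fix $\tau,\ep_1\in(0,1)$ and put
\[
g(t)=\ep_1e^{-2\nu t}\min(t,\tau)^4 .
\]

\noindent\emph{Approximate problem.}
Let $\phi_\delta$ be a standard radial mollifier, $\G^\delta=\G*\phi_\delta*\phi_\delta$, and $\W^\delta(\rho)=\frac12\intO\rho\,\G^\delta*\rho\ge0$. Consider
\begin{equation}\label{Vlasov}
\partial_tf+v\cdot\nabla_xf-\dv_v\big((\nabla\G^\delta*\rho+\nu v)f\big)=0,\qquad(\rho,m,\M)=\int(1,v,v\otimes v)f\,dv .
\end{equation}
The kernel is smooth, so the method of characteristics gives a global solution for every bounded probability density with finite second moment. The norm $\|f\|_\infty$ grows like $e^{3\nu t}$. The moments satisfy \eqref{relaxed} and \eqref{global} with $\G^\delta$, $\W^\delta$ and $\frac12\intO\tr\M$ in place of $\G$, $\W$ and $\K$.

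As initial value $f_0^\delta$ we take $\rho_0(dx)\delta_{u_0(x)}(dv)$, mollified at scale $\delta$ in both variables. Its energy tends to $\E_0$ as $\delta\to0$.

\medskip
\noindent\emph{Gain of integrability.}
Suppose that on an interval $J\subset[0,1]$ a solution of \eqref{Vlasov} has energy at most $\E_0+2$ and satisfies $f\le L$. We claim that
\begin{equation}\label{gain}
\int_J\intO\rho^2\le CL^{2/3},
\end{equation}
with $C$ independent of $\delta$, $J$ and $L$.

Let $\vartheta(z)=\mathbf 1_{|z|\le1/4}\int_{|y|\le|z|}\phi_\delta*\phi_\delta(y)\,dy$. By Newton's theorem,
\[
-\nabla\G^\delta(z)=\frac{\vartheta(z)z}{4\pi|z|^3}+O(1),\qquad\frac{\vartheta(z)}{4\pi|z|}\le\G^\delta(z)+C .
\]
As in \cite{Serre}, we write the repulsive part of the force as $-\dv\St$ with $\St\ge0$, using Lemma~\ref{lem:IK}. Then $\intO\tr\St\le\W^\delta+C$, and
\[
A=\begin{pmatrix}\rho&m^T\\ m&\M+\St\end{pmatrix}\ge0\qquad\text{satisfies}\qquad|\operatorname{Div}_{t,x}A|\le C(\rho+|m|).
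\]
Extend $A$ periodically. Multiply it by $\mathbf 1_J(t)$ and by a non-negative spatial cut-off equal to one on a period. The divergence of the product has bounded total variation, so Proposition~\ref{prop:Serre} gives $\int_J\intO(\det A)^{1/3}\le C$.

A probability density on $\R^3$ bounded by $L'$ has a covariance matrix of determinant at least $c/L'^2$. Indeed, by an affine change of variables we may take the covariance to be $\I$, and then half of the mass lies in a fixed ball. Applying this to $f(x,\cdot)/\rho(x)$ gives
\begin{equation}\label{det}
\det\big(\M-m\otimes m/\rho\big)\ge c\rho^5L^{-2}.
\end{equation}
Thus $\det A\ge c\rho^6L^{-2}$, which proves \eqref{gain}.

\medskip
\noindent\emph{Heating.}
Let $J_j=(2^{-j-1}\tau,2^{-j}\tau)$ and define $L_j$ by $L_j^{2/3}=2^{14j}\Lambda$, where $\Lambda$ is large. Choose $n=n(\delta)\to\infty$ such that $f_0^\delta\le L_{n+1}$. We follow \eqref{Vlasov} and intervene once in each of $J_n,J_{n-1},\dots,J_0$.

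Suppose that at the left endpoint of $J_j$ we have $f\le e^{3\nu t}L_{j+1}$ and energy at most $\E_0+2$. Applied to the undisturbed evolution on $J_j$, \eqref{gain} gives a time $t_j\in J_j$ at which
\[
\intO\rho^{5/3}\le\Big(\intO\rho^2\Big)^{2/3}\le C_\tau\big(2^jL_{j+1}^{2/3}\big)^{2/3}.
\]
At time $t_j$, convolve $f(x,\cdot)$ with the uniform probability measure on the centred ball of volume $\rho(x)/L_j$, and restart \eqref{Vlasov}. The new distribution is bounded by $L_j$. It has the same $\rho$ and $m$, so the moment equations remain valid across $t_j$. The energy increases by
\[
CL_j^{-2/3}\intO\rho^{5/3}\le C_\tau\Lambda^{-1/3}2^{-4j}.
\]
For large $\Lambda$, independent of $\delta$, the increments up to time $t$ sum to at most $\ep_1e^{-2\nu}\min(t,\tau)^4$. This closes the induction.

\medskip
\noindent\emph{Passage to the limit.}
By \eqref{det}, $\rho^{5/3}\le C\|f\|_\infty^{2/3}\tr\M$. The densities are therefore bounded in $L^\infty_{loc}((0,\infty);L^{5/3})$, uniformly in $\delta$. The moment equations and the bound on $\St$ show that $(\rho,m)$ is uniformly Lipschitz from $[0,\infty)$ to $H^{-3}$.

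Let $\delta\to0$ along a subsequence on which the moments converge weakly. Since $W^{1,5/3}$ embeds compactly in $L^{5/2}$, the fields converge in $C_{loc}((0,\infty);L^{5/2})$. Hence the force and the potential energy converge for $t>0$. The limit $(\rho,m,\M)$ solves \eqref{relaxed} with a measure $\M$, attains the datum weakly, has $\intO m=0$, and satisfies
\begin{equation}\label{roughbound}
\frac12\intO\tr\M(t)\le\B[\rho](t)+g(t)\qquad\text{for a.e.\ }t .
\end{equation}
The right-hand side is continuous on $(0,\infty)$, and $\W(\rho)$ is bounded.

\medskip
\noindent\emph{Smoothing.}
Let $\eta$ be smooth on $(0,\infty)$, with $0<\eta(t)\le t/2$ and $|\dot\eta|\le1/2$. For $|s|\le1$ and $y\in\R^3$, put $\alpha=1+\dot\eta s$ and
\[
\rho'=\rho,\qquad m'=\alpha m-\dot\eta\rho y,\qquad
\M'=\alpha^2\M-\alpha\dot\eta(m\otimes y+y\otimes m)+\dot\eta^2\rho\,y\otimes y,
\]
where $\rho,m,\M$ are evaluated at $(t+\eta(t)s,x+\eta(t)y)$. The block matrix of Remark~\ref{rem}(3) remains non-negative. The chain rule gives
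\[
\partial_t\rho'+\dv m'=0,\qquad
\partial_tm'+\dv\M'=-\alpha^2(\rho\nabla\Phi_\rho+\nu m)+\ddot\eta\,(sm-\rho y).
\]
Average in $s$ against a mollifier and in $y$ against the standard Gaussian. The result $(\tilde\rho,\tilde m,\tilde\M)$ is smooth, with $\tilde\rho>0$ and $\intO\tilde m=0$.

Recall that $\rho\in L^\infty_{loc}L^{5/3}$ and $\nabla\Phi_\rho\in C((0,\infty);L^{5/2})$. Hence the $L^1$ norm of the residual and $|\W(\tilde\rho)-\W(\rho)|$ tend to zero with $(\eta,\dot\eta,\ddot\eta)(t)$, locally uniformly in $t>0$. Likewise, $\tilde\M$ satisfies \eqref{roughbound} up to an error tending to zero. Take $\eta=\sum c_i\chi_i$, where $(\chi_i)$ is a locally finite partition of unity with compact supports and the $c_i>0$ are small. Then all these errors lie below any prescribed positive continuous function of time. After cancelling the residual by Remark~\ref{rem}(4), we can therefore arrange that
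\[
\frac12\intO\tr\tilde\M(t)<\B[\tilde\rho](t)+2g(t)\qquad\text{for all }t>0 .
\]
The pair $(\tilde\rho,\tilde m)$ attains the datum weakly. The last inequality and lower semicontinuity of both parts of the energy give \eqref{strong}. We have thus obtained a subsolution.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:existence}(ii).}
We may assume $\ep<1$. Take $\tau=\ep/2$, $\ep_1=\ep/8$ and $\sigma=\ep t^3\chi(t)$, where $0\le\chi\le1$ equals one on $[0,\tau]$ and vanishes for $t\ge\ep$. Then $\int_0^te^{-2\nu(t-s)}\sigma\,ds\ge2g(t)$, and Proposition~\ref{prop:CI} applies. \qed

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:existence}(iii).}
If $m_0=0$ and $\rho_0\nabla\Phi_{\rho_0}=0$, take the stationary solution. Otherwise consider all weak solutions with the given datum and $\E(t)\le\E_0+t^4$. On $[0,1]$ they are equi-Lipschitz in $H^{-3}$. By lower semicontinuity, $\K(t)\to\K_0$ and $\nabla\Phi_\rho\to\nabla\Phi_{\rho_0}$ in $L^2$ as $t\to0$, uniformly in this class.

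If $m_0\ne0$, it follows that $\K\ge c$ near $t=0$. If $m_0=0$, choose a smooth $\varphi$ with $\langle\rho_0\nabla\Phi_{\rho_0},\varphi\rangle=-1$. The momentum equation then gives $\intO\rho u\cdot\varphi\ge t/2$ for small $t$. In both cases $\K(t)\ge ct^2$ on $(0,t_0]$, with $c,t_0>0$ depending only on the datum and $\nu$. For small $\ep$ the solutions from (ii) therefore satisfy $\sigma\le2(\nu-\nu')\K$, and Remark~\ref{rem}(1) gives the assertion. \qed

\begin{remark}
At its blow-up time, a classical solution of the repulsive system has a weak limit of finite energy, possibly a singular measure. Theorem~\ref{thm:existence} therefore continues every classical solution globally, whatever the nature of the singularity.
\end{remark}

\section{Existence in the attractive case}\label{sec:att}

Now $\kappa=-1$. Put $\mu(t)=te^{-t}$. We call a subsolution $(\bar\rho,\bar m,\bar\M)$ \emph{tempered} if:
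\begin{itemize}
\item $\frac12\intO\tr\bar\M\to\K_0$ as $t\to0$;
\item $\intO\tr\bar\M$ and all space-time derivatives of $\bar\rho,\bar m$ of order at most two are $O(\mu^{-k})$ for some $k$;
\item if $a>0$, then $\bar\rho$, $1/\bar\rho$ and $\nabla\bar\rho$ are bounded.
\end{itemize}
We first construct such a subsolution without regard to \eqref{strict}, and then supply the missing energy.

\begin{lemma}\label{lem:base}
A tempered subsolution exists if the datum is that of a smooth solution $(r,U)$ with $r>0$. If $a=0$, one exists for every finite-energy datum.
\end{lemma}

\begin{proof}
In the first case let $\chi(t)\in[0,1]$ be a cut-off which is supported in $[0,T)$ and equals one near $t=0$. Take
\[
\bar\rho=\chi r+1-\chi,\qquad\bar m=\chi rU+\dot\chi\nabla\Phi_r,\qquad\bar\M=\bar m\otimes\bar m/\bar\rho,
\]
and cancel the residual by Remark~\ref{rem}(4).

Now let $a=0$. Put $\eta(t)=\frac14(t/(1+t))^{1/4}$ and
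\[
\G_\eta(z)=\G(z)-\frac{\chi(z/\eta)}{4\pi|z|},\qquad
\mathcal N_\eta(\rho)=\iint_{|x-y|\le\eta}\frac{d\rho(x)\,d\rho(y)}{|x-y|}.
\]
Here $\chi$ is smooth, radial, non-increasing, supported in the unit ball and equal to one near the origin. Thus $\G_\eta$ is smooth and even, with $|\nabla^j\G_\eta|\le C_j\eta^{-1-j}$. Let $Z(t,y)$ solve
\[
\ddot Z+\nu\dot Z=(\nabla\G_{\eta(t)}*\rho_0)(y),\qquad Z(0)=y,\quad\dot Z(0)=u_0(y).
\]
With $V(y)=1+|u_0(y)|$, we have $|\dot Z-u_0|\le Ct^{1/2}V$ and $|Z-y|\le CtV$ for $t\le1$.

Let $\mathcal G_s$ be the periodised Gaussian with covariance $s^2\I$, and set
\[
\rho^\sharp(t)=\int\mathcal G_{tV(y)}(\cdot-y)\,d\rho_0(y),\qquad\omega(t)=\mathcal N_{\eta(t)}(\rho^\sharp(t)).
\]
Since $\Delta\G\le1$, we have $\G*\mathcal G_s\le\G+C$ for all $s$. The contribution to $\omega$ of a pair $y\ne y'$ is therefore at most $C/|y-y'|$, and it tends to zero with $t$. By dominated convergence, $\omega$ is bounded and $\omega(0+)=0$. Let $\varsigma$ be the majorant of $\omega^{1/12}$ given by Lemma~\ref{lem:majorant}, and let $s(t)=\int_0^t\varsigma$. Then $t\varsigma/2\le s\le t\varsigma$ and $0\le s\ddot s\le C\varsigma^2$.

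Let $y$ have law $\rho_0$, let $\xi$ be an independent standard Gaussian vector, and put $Y=Z+sV\xi$. Define
\[
(\bar\rho,\bar m,\M_1)=\mathbb E\Big[\big(1,\ \dot Y,\ \dot Y\otimes\dot Y+s(\ddot s+\nu\dot s)V^2\I\big)\,\delta_Y\Big].
\]
Differentiating a Gaussian of width $sV$ in time produces factors such as $\dot Z/(sV)$, which are bounded uniformly in $y$. Since $V\in L^2(\rho_0)$ and $s\ge\frac12t\min(t,1)$, these fields are smooth and obey the required growth bounds. Also $\bar\rho>0$ and $\intO\bar m=0$. The continuity equation holds, the datum is attained weakly, and $\frac12\intO\tr\M_1\to\K_0$. Gaussian integration by parts gives
\[
(\partial_t+\nu)\bar m+\dv\M_1=\mathbb E\big[(\nabla\G_\eta*\rho_0)(y)\,\delta_Y\big].
\]

By Lemma~\ref{lem:IK}, $\bar\rho\nabla\Phi_{\bar\rho}=\bar\rho\,\nabla\G_\eta*\bar\rho+\dv\St$, where $\St\ge0$ is smooth and $\intO\tr\St\le C\mathcal N_\eta(\bar\rho)$. The residual of $(\bar\rho,\bar m,\M_1+\St)$ is therefore
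\[
F=\mathbb E\big[\big((\nabla\G_\eta*\bar\rho)(Y)-(\nabla\G_\eta*\rho_0)(y)\big)\,\delta_Y\big].
\]
Its $L^1$ norm is bounded for $t\ge1$, and is at most $C\eta^{-3}\,\mathbb E|Y-y|\le Ct^{1/4}$ for $t\le1$. We cancel it by Remark~\ref{rem}(4).

For small $t$ we have $s\le t/2$, and a comparison of Gaussians gives $\bar\rho\le C(t/s)^3\rho^\sharp$. Hence
\[
\mathcal N_\eta(\bar\rho)\le C\varsigma^{-6}\omega\le C\omega^{1/2}\to0,
\]
so that $\intO\tr\St\to0$. Finally,
\[
|\W(\bar\rho)-\W(\rho_0)|\le C\big(\eta^{-2}t+\mathcal N_\eta(\bar\rho)+\mathcal N_\eta(\rho_0)\big)\to0,
\]
which gives \eqref{strong}.
\end{proof}

\begin{proposition}\label{prop:core}
Let $a=0$ or $1\le\gamma<6/5$, and let $(\bar\rho,\bar m,\bar\M)$ be a tempered subsolution. Then there is a subsolution $(\rho,m,\M)$ which satisfies \eqref{strict} with $\sigma=0$. Moreover, $\|\rho-\bar\rho\|_{L^{6/5}}\to0$ and $\|\rho\|_{L^\infty}\to\infty$ as $t\to0$.
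\end{proposition}

\begin{proof}
\emph{Choice of scales.}
The deficit $d=\frac12\intO\tr\bar\M-\B[\bar\rho]$ tends to zero at $t=0$ and grows at most exponentially. Fix $L\ge6\nu$ such that $e^{-Lt}d$ is bounded. Let $\varsigma$ be the majorant of $8e^{-Lt}|d|$ from Lemma~\ref{lem:majorant}, and put $\beta=e^{Lt}\varsigma$. Then $\beta(0+)=0$ and
\begin{equation}\label{beta}
\beta\ge8|d|,\qquad\beta\ge\mu,\qquad2\nu\int_0^te^{-2\nu(t-s)}\beta(s)\,ds\le\tfrac14\beta(t).
\end{equation}
The function $\beta$ will be the binding energy of the core.

Let $G(y)=c_0\exp(-1/(1-|y|^2))$ in the unit ball and $G=0$ outside, with $\int G=1$. Define
\[
w_0=\frac12\iint\frac{G(y)G(y')}{4\pi|y-y'|}\,dy\,dy',\qquad\lambda(t)=\ep\mu(t)^N,\qquad\ell(t)=\frac{w_0\lambda^2}{\beta}.
\]
We shall choose first $N$ large and then $\ep$ small. Write $A\preceq A'$ if $|A|\le C\mu^{-k}A'$ for all $t>0$, where $k$ is independent of $N$ and $\ep$, and $C$ is independent of $\ep$. Thus $\lambda^2\preceq\ell\preceq\lambda^2$, and the first two derivatives of $\lambda$ and $\ell$ are $\preceq\lambda$ and $\preceq\ell$, respectively. Call $A$ \emph{negligible} if $A\preceq\lambda^{c}$ for a fixed $c>0$. Any finite number of negligible quantities can be made smaller than any given multiple of $\mu$.

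\medskip
\noindent\emph{The core and its halo.}
Put $\langle x\rangle=(\ell^2+\sum_i\sin^2\pi x_i)^{1/2}$, which is comparable to $\ell+|x|$. Set
\[
G_\ell=\ell^{-3}G(x/\ell),\qquad h=\langle x\rangle^{-5/3},\qquad\theta=\lambda\intO(G_\ell+h)\le C\lambda,
\]
and
\[
\rho=(1-\theta)\bar\rho+\lambda G_\ell+\lambda h,\qquad m=\bar m+\partial_t\nabla(\Phi_\rho-\Phi_{\bar\rho}).
\]
The continuity equation holds and $\intO m=0$. The halo $\lambda h$ carries mass to the core $\lambda G_\ell$.

Convolution with $|\nabla\G|\le C|z|^{-2}$ gives
\begin{equation}\label{conv}
|\nabla\G|*(\ell^{-3}\mathbf 1_{|x|\le\ell})\le C\langle x\rangle^{-2},\qquad|\nabla\G|*h\le C\langle x\rangle^{-2/3}.
\end{equation}
The first two time derivatives of $\rho-\bar\rho$ are $\preceq\lambda(\ell^{-3}\mathbf 1_{|x|\le\ell}+h)$. Hence $j=m-(1-\theta)\bar m$ satisfies
\[
|j|+|\partial_tj|\preceq\lambda\langle x\rangle^{-2}.
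\]
We may thus choose $\varpi=C\mu^{-k}\lambda\langle x\rangle^{-7/3}$ with $\varpi\ge|j|^2/(\lambda h)$. By Remark~\ref{rem}(3),
\begin{equation}\label{varpi}
(1-\theta)\bar\M+\varpi\I\ge m\otimes m/\rho,\qquad\text{while}\qquad\|\varpi\|_{W^{1,1}}\preceq\lambda\ell^{-1/3}\preceq\lambda^{1/3}.
\end{equation}

\noindent\emph{The gravitational force.}
The hydrostatic pressure of $G$ is the smooth function
\[
\Pi(y)=\int_{|y|}^\infty\frac{G(s)}{4\pi s^2}\Big(\int_{|y'|\le s}G(y')\,dy'\Big)ds\ge0 .
\]
It is supported in the unit ball and satisfies $\nabla\Pi=G\,\nabla\big(G*\frac1{4\pi|\cdot|}\big)$. Multiplying by $y$, integrating and symmetrising, we obtain the virial identity $3\int\Pi=w_0$. For $P=\lambda^2\ell^{-4}\Pi(x/\ell)$ this gives
\begin{equation}\label{virial}
\frac12\intO\tr(P\I)=\frac\beta2,\qquad\big|\lambda^2G_\ell\nabla\Phi_{G_\ell}-\nabla P\big|\le C\lambda^2G_\ell .
\end{equation}
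By \eqref{conv}, the products $G_\ell\nabla\Phi_h$, $h\nabla\Phi_{G_\ell}$ and $h\nabla\Phi_h$ have $L^1$ norm at most $C\ell^{-2/3}$. Therefore
\begin{equation}\label{grav}
\big\|\rho\nabla\Phi_\rho-(1-\theta)\bar\rho\nabla\Phi_{\bar\rho}-\nabla P\big\|_{L^1}\preceq\lambda+\lambda^2\ell^{-2/3}\preceq\lambda^{2/3}.
\end{equation}

\noindent\emph{The pressure.}
We claim that there is a smooth $p_1$ such that
\begin{equation}\label{press}
0\le p_1\le P,\qquad\big\|\nabla\big(p(\rho)-p_1-(1-\theta)p(\bar\rho)\big)\big\|_{L^1}\preceq\lambda .
\end{equation}
If $a=0$, take $p_1=0$. Otherwise let $\rho_1=\rho-\lambda G_\ell$, which is bounded below by a positive constant. Then
\[
\big|\nabla\big(p(\rho_1)-(1-\theta)p(\bar\rho)\big)\big|\le C\lambda h^\gamma\langle x\rangle^{-1}.
\]
This has integral $O(\lambda)$, because $\frac53\gamma+1<3$. In the core, with $y=x/\ell$,
\[
0\le p(\rho)-p(\rho_1)\preceq(\lambda\ell^{-3})^\gamma G(y)\preceq\lambda^{6-5\gamma}\,\lambda^2\ell^{-4}G(y).
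\]
We have $G(s)\ge cG(y)$ for $|y|\le s\le|y|+\frac12(1-|y|)^2$, and consequently $\Pi(y)\ge c(1-|y|)^2G(y)$ in the unit ball. Put $\delta=\lambda^{(6-5\gamma)/4}$. On $\{|y|\le1-\delta\}$ the ratio $(p(\rho)-p(\rho_1))/P$ is $\preceq\delta^2$. It is therefore negligible, and we may assume that it is at most one.

Let $p_1=\chi\big((1-|y|)/\delta\big)\big(p(\rho)-p(\rho_1)\big)$, where $0\le\chi\le1$ vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. The remainder $p(\rho)-p(\rho_1)-p_1$ is supported in the layer $1-2\delta\le|y|\le1$. Its gradient is $\preceq\lambda^{-n}(G+|\nabla G|)(y)$ for a fixed $n$. In that layer $G+|\nabla G|$ is smaller than every power of $\delta$. This proves \eqref{press}.

\medskip
\noindent\emph{The subsolution.}
Let $\M_0=(1-\theta)\bar\M+(\varpi+P-p_1)\I$, so that $\M_0\ge m\otimes m/\rho$. By \eqref{relaxed} for the tempered subsolution, the residual of $(\rho,m,\M_0)$ is
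\[
\begin{aligned}
F={}&\big[\rho\nabla\Phi_\rho-(1-\theta)\bar\rho\nabla\Phi_{\bar\rho}-\nabla P\big]-\nabla\big[p(\rho)-p_1-(1-\theta)p(\bar\rho)\big]\\
&+\dot\theta\bar m-(\partial_t+\nu)j-\nabla\varpi .
\end{aligned}
\]
Its $L^1$ norm is negligible by \eqref{varpi}, \eqref{grav} and \eqref{press}. We cancel it by Remark~\ref{rem}(4). By \eqref{virial}, the resulting stress satisfies
\begin{equation}\label{cost}
\frac12\intO\tr\M\le\frac12\intO\tr\bar\M+\frac\beta2+\frac\beta{100}.
\end{equation}

\noindent\emph{The energy.}
We have $\frac12\|\nabla\Phi_{\lambda G_\ell}\|_{L^2}^2=\beta+O(\lambda^2)$, $|\Phi_h|\le C$ and $\Phi_{\bar\rho}\preceq1$. For $1\le q\le6/5$,
\[
\intO(\lambda G_\ell)^q=C_q\lambda^{6-5q}\beta^{3(q-1)},\qquad\|\lambda h-\theta\bar\rho\|_{L^q}\preceq\lambda .
\]
If $a>0$, then $|H(\rho)-H(\bar\rho)|\le C(|\rho-\bar\rho|+|\rho-\bar\rho|^q)$ for $\gamma<q<6/5$. Hence the change in internal energy is negligible, and so is $\W(\rho)-\W(\bar\rho)+\beta$. We make the latter at most $\beta/100$ in absolute value. Then \eqref{budget}, \eqref{beta} and \eqref{cost} give
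\[
\B[\rho]-\frac12\intO\tr\M\ge-d+\frac34\beta-\frac12\beta-\frac3{100}\beta>0 .
\]

Since $\beta(0+)=0$, the same estimates show that $\rho-\bar\rho\to0$ in $L^{6/5}\subset H^{-1}$ and $m-\bar m\to0$ in $L^1$ as $t\to0$. Thus the datum is attained and \eqref{strong} holds. Finally, $\rho(t,0)\ge c\beta^3\lambda^{-5}\to\infty$.
\end{proof}

\noindent\emph{Proof of Theorems~\ref{thm:existence}(i) and~\ref{thm:threshold}(i).}
Combine Lemma~\ref{lem:base} with Propositions~\ref{prop:core} and~\ref{prop:CI}. In the smooth case $\bar\rho=r$ near $t=0$, so $\rho\in C([0,\infty);L^{6/5})$. Since $\rho$ is unbounded near $t=0$, it differs from $r$ on every interval $(0,t)$. \qed

\section{Relative energy and uniqueness}\label{sec:rel}

We prove Theorem~\ref{thm:threshold}(ii), working on a compact subinterval $[0,T']$ of $[0,T)$. Put $\Psi=\Phi_\rho-\Phi_r$, $H(\rho|r)=H(\rho)-H(r)-H'(r)(\rho-r)$, and
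\[
\mathcal H(t)=\intO\tfrac12\rho|u-U|^2+H(\rho|r).
\]
Test the momentum equation with $U$ and the continuity equation with $\frac12|U|^2-H'(r)+\Phi_r$, and use the energy inequality. This is the standard relative energy computation of \cite[Section~4]{CDGS} and \cite{LT}, in which the sign of the force plays no role. Dropping the friction term, we obtain, for a.e.\ $t$,
\[
\begin{aligned}
\mathcal H(t)-\tfrac12\|\nabla\Psi(t)\|_{L^2}^2\le-\int_0^t\!\!\intO\nabla U:\Big[&\rho(u-U)\otimes(u-U)+(\gamma-1)H(\rho|r)\I\\
&+\nabla\Psi\otimes\nabla\Psi-\tfrac12|\nabla\Psi|^2\I\Big].
\end{aligned}
\]
Hence
\begin{equation}\label{rel}
\mathcal H(t)\le\tfrac12\|\nabla\Psi(t)\|_{L^2}^2+C\int_0^t\big(\mathcal H+\|\nabla\Psi\|_{L^2}^2\big).
\end{equation}
The first term on the right need not be dominated by $\mathcal H(t)$. We control its high frequencies by the pressure and its low frequencies by the continuity equation.

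Let $q=\min(\gamma,2)$. Split $\rho-r=d_1+d_2$, where $d_1$ is the restriction to $\{\rho\le2\max r\}$. Then $\|d_1\|_{L^2}^2+\|d_2\|_{L^q}^q\le C\mathcal H$. As $\mathcal H$ is bounded,
\[
\|(\rho-r)(t)\|_{H^{-3}}\le C\int_0^t\|\rho u-rU\|_{L^1}\le C\int_0^t\mathcal H^{1/2}.
\]
Let $\ep_n$ be the norm, from $L^q$ to $H^{-1}$, of the projection onto frequencies larger than $n$. Splitting $\rho-r$ at frequency $n$ gives
\[
\|\nabla\Psi(t)\|_{L^2}^2\le C\big(n^{-2}+\ep_n^2\|d_2(t)\|_{L^q}^{2-q}\big)\mathcal H(t)+C_n\int_0^t\mathcal H .
\]

If $\gamma>6/5$, the embedding $L^q\subset H^{-1}$ is compact, so $\ep_n\to0$. For large $n$ the coefficient of $\mathcal H(t)$ is at most one. Then \eqref{rel} and Gronwall's lemma give $\mathcal H=0$.

If $\gamma=6/5$, the numbers $\ep_n$ are bounded. Let $[0,t_1]$ be the largest interval on which the two solutions agree, and suppose that $t_1<T'$. By the continuity assumption, $\|d_2\|_{L^{6/5}}$ is as small as we wish on a slightly longer interval. The preceding argument applies there, a contradiction. \qed

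\appendix
\section{Appendix}

\subsection{Non-negative stresses}

For a vector field $h$ put $\mathcal Dh=\nabla h+\nabla h^T-(\dv h)\I$, so that $\dv\mathcal Dh=\Delta h$.

\begin{lemma}\label{lem:struts}
Let $F$ be a smooth vector field on $(0,\infty)\times\Omega$ with zero spatial mean, and let $\delta(t)>0$ be smooth. There is a smooth symmetric $\mathcal R\ge0$ with
\[
\dv\mathcal R=F,\qquad\intO\tr\mathcal R(t)\le C\big(\|F(t)\|_{L^1}+\delta(t)\big),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Given a unit vector $\mathbf e$, choose $0\le\phi\in C_c^\infty(\R^3)$ with $\int y\phi\,dy=\mathbf e$. Project the non-negative matrix measure $\int\phi(y)\,y\otimes y\int_0^1\delta_{sy}\,ds\,dy$ to $\Omega$. Its divergence is $\mathbf e\delta_0-g$, where $g$ is the periodisation of $y\phi(y)$. Solve $\Delta h=g-\mathbf e$ and add $\mathcal Dh+C\I$ with $C$ large. This gives a finite measure $\mathcal R_{\mathbf e}\ge0$ with $\dv\mathcal R_{\mathbf e}=\mathbf e(\delta_0-1)$. Now take
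\[
\mathcal R=\sum_{i,\pm}\mathcal R_{\pm\mathbf e_i}*F_i^\pm,\qquad F_i^\pm=\tfrac12\Big(\sqrt{F_i^2+\delta^2}\pm F_i\Big).\qedhere
\]
\end{proof}

The next formula is due to Irving and Kirkwood \cite{IK}.

\begin{lemma}\label{lem:IK}
Let $\vartheta\ge0$ be even, bounded and supported in $\{|z|\le1/4\}$, and let $K(z)=\vartheta(z)z/(4\pi|z|^3)$. Suppose that $0\le\rho\in L^1$ and $\rho\,(|K|*\rho)\in L^1$. Then $\rho\,(K*\rho)=-\dv\St$, where
\[
\St(x)=\int\frac{\vartheta(z)\,z\otimes z}{8\pi|z|^3}\int_0^1\rho(x+(1-s)z)\,\rho(x-sz)\,ds\,dz\ge0 .
\]
Moreover, $\intO\tr\St=\iint\frac{\vartheta(x-y)}{8\pi|x-y|}\rho(x)\rho(y)\,dx\,dy$.
\end{lemma}

\begin{proof}
Test with a smooth $\varphi$, symmetrise in $x$ and $y$, and write $\varphi(x)-\varphi(y)=\int_0^1\nabla\varphi(y+sz)z\,ds$ with $z=x-y$.
\end{proof}

\subsection{Plane waves}

We use the notation $\iota$, $\Gamma_b$ and $\mathcal C_b$ of Section~\ref{sec:CI}. The argument is adapted from \cite{DS09,DS10}.

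\begin{lemma}\label{lem:waves}\hfill
\begin{enumerate}
\item[(a)] If $\Theta>v\otimes v$, then for every $q\in\R^3$ the point $(v,\Theta,q)$ is interior to $\mathcal C_b$ for large $b$.
\item[(b)] For $y\in\operatorname{int}\mathcal C_b$ there is a multiple $\bar\zeta$ of some $\iota(v_1)-\iota(v_2)$ such that $|\bar\zeta|\ge\frac1{24}\operatorname{dist}(y,\Gamma_b)$ and $y\pm2\bar\zeta\in\mathcal C_b$. In particular, the segment $y+[-1,1]\bar\zeta$ stays at distance at least $\frac12\operatorname{dist}(y,\partial\mathcal C_b)$ from $\partial\mathcal C_b$.
\item[(c)] Let $\bar\zeta$ be such a direction and let $\chi$ be smooth and supported in a small box. There are a unit vector $\xi$, a number $\tau$ and smooth solutions $\zeta_n$ of \eqref{linear}, supported in $\operatorname{supp}\chi$, such that
\[
\big\|\zeta_n-\bar\zeta\,\chi\cos(n(\xi\cdot x+\tau t))\big\|_{L^\infty}+\sup_t\|w_n(t)\|_{H^{-1}}=O(1/n).
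\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that the point is not interior to the convex set $\bigcup_b\mathcal C_b$. Then some non-constant affine function $l$ is non-negative on this set and non-positive at the point. The polynomial $l\circ\iota$ is non-zero and non-negative, so it has no cubic part, and $l$ does not depend on $q$. Thus $l(v,\Theta,q)$ is the mean of $l\circ\iota$ under the Gaussian with mean $v$ and covariance $\Theta-v\otimes v$. This mean is positive, a contradiction. An interior point lies inside a simplex whose vertices belong to a single $\mathcal C_b$.

(b) By Carath\'eodory's theorem, $y=\sum_{i=1}^{13}\alpha_i\iota(v_i)$ is a convex combination with $|v_i|\le b$. Let $\alpha_1$ be the largest weight. Take $\bar\zeta=\frac12\alpha_i(\iota(v_i)-\iota(v_1))$, with $i$ chosen to maximise its norm.

(c) Write $\bar\zeta=(\bar w,\bar\Sigma,\bar Q)$. Choose $\xi\perp v_1-v_2$ and $\tau=-\xi\cdot v_1$, and put $A=\bar w\otimes\xi-\xi\otimes\bar w$. Then
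\[
A\xi=\bar w,\qquad\tau\bar w+\bar\Sigma\xi=0,\qquad\tfrac\tau2\tr\bar\Sigma+\bar Q\cdot\xi=0 .
\]
With $\psi=n^{-5}\chi\sin(n(\xi\cdot x+\tau t))$ and $\partial_\xi=\xi\cdot\nabla$, define
\[
\begin{aligned}
h&=(\partial_t+\nu)A\nabla\psi+\bar\Sigma\nabla\partial_\xi\psi,\qquad\Sigma'=\bar\Sigma\,\partial_\xi\Delta\psi-\mathcal Dh,\\
g&=(\partial_t+2\nu)\tfrac12\tr\Sigma'+\bar Q\cd\nabla\partial_\xi\Delta\psi .
\end{aligned}
\]
The leading terms of $h$ and $g$ cancel. Hence the derivatives of $h$ of order three and those of $g$ of order one are $O(1/n)$. Set
\[
w_n=A\nabla\Delta^2\psi,\qquad\Sigma_n=\Delta\Sigma',\qquad Q_n=\bar Q\,\partial_\xi\Delta^2\psi-\nabla g-(\Delta^2\psi)A^T\nabla B .
\]
Since $A$ is antisymmetric and $\dv\mathcal Dh=\Delta h$, these fields solve \eqref{linear}. The estimates follow by inspection.
\end{proof}

\subsection{Regular majorants}

\begin{lemma}\label{lem:majorant}
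Let $\omega\ge0$ be bounded on $(0,\infty)$ with $\omega(0+)=0$. There is a smooth, bounded, concave and non-decreasing function $\varsigma\ge\omega+\min(t,1)$ such that $\varsigma(0+)=0$ and $|\varsigma^{(j)}(t)|\le C_jt^{-j}\varsigma(t)$ for all $j$.
\end{lemma}

\begin{proof}
The least concave majorant $\hat\omega$ of $\omega+\min(t,1)$ is bounded and non-decreasing. It vanishes at $0+$, because for every $\delta>0$ it lies below $\delta+C_\delta t$. Put $\varsigma(t)=\int\hat\omega(ts)\phi(s)\,ds$, where $\phi$ is a smooth probability density supported in $[1,2]$. The derivative bounds follow from a change of variables and the inequality $\hat\omega(2t)\le2\hat\omega(t)$.
\end{proof}

\end{document}
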